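\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ma}{{\mathfrak A}}
\newcommand{\mb}{{\mathfrak B}}
\newcommand{\EFG}{{\rm EFG}_{\omega_1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\F}{{\cal F}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{$\Box$\medbreak}

\title{Weak compactness and the Ehrenfeucht--Fra\"\i ss\'e game of
length $\omega_1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper gives a simpler proof of the main theorem of Hyttinen,
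Shelah and V\"a\"an\"anen \cite{hsv}. Consider structures $\ma$ and
$\mb$ for a common relational vocabulary, with universes $A$ and $B$.
The {\em Ehrenfeucht--Fra\"\i ss\'e game} $\EFG(\ma,\mb)$ has
$\omega_1$ rounds. In each round player $\forall$ picks an element of
one structure, and player $\exists$ answers with an element of the
other. The chosen pairs make up a relation $\pi\subseteq A\times B$,
and $\exists$ is the winner exactly when $\pi$ is a partial
isomorphism. The game is {\em determined} if one of the players has a
winning strategy.

Mekler, Shelah and V\"a\"an\"anen \cite{msv} obtained from
$\square_{\omega_1}$ a non-determined game on structures of cardinality
$\aleph_2$. They also showed that, relative to a measurable cardinal,
there may be no such game. The exact consistency strength in the
presence of CH was found in \cite{hsv}:

\begin{theorem}\label{main}
Over ZFC, the following are equiconsistent:
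\begin{enumerate}
\item A weakly compact cardinal exists.
\item CH holds, and $\EFG(\ma,\mb)$ is determined whenever $\ma$ and
$\mb$ have cardinality $\aleph_2$.
\end{enumerate}
\end{theorem}

The lower bound in \cite{hsv} starts from Magidor's theorem \cite{mag}
on the failure of simultaneous stationary reflection when $\omega_2$ is
not weakly compact in $L$, and codes the resulting stationary set into
a specially constructed linear order. We need neither step. Our two
structures consist of the even and the odd finite subsets of the levels
of an inverse system. Determinacy of their game gives a generic
ultrafilter on a level of $L$, and weak compactness is read off the
ultrapower. No fine structure is involved.

The upper bound in \cite{hsv} is obtained by killing the sets in the
$\Pi^1_1$-ideal. Weak compactness is then used twice: to preserve
$\omega_2$, for which the reader is referred to \cite{mag}, and to win
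an auxiliary pressing down game, from which a strategy of $\exists$ is
derived. We never have to find a strategy of $\exists$ in the final
model. Instead, {\em whenever $\exists$ has no winning strategy, we
force one for $\forall$}. The ideal and the auxiliary game disappear.
Only the preservation of $\omega_2$ remains, and we prove it in full.

Our structures also settle the question, left open in \cite{hsv}, of
whether the lower bound needs CH. The short additional argument is in
Section~\ref{noch}, and is not used for Theorem~\ref{main}.

\begin{theorem}\label{second}
If $\EFG(\ma,\mb)$ is determined for all $\ma$ and $\mb$ of cardinality
$\aleph_2$ with two binary relations, then $\omega_2$ is weakly compact
in $L$.
\end{theorem}

Several ingredients are borrowed. Coding inverse systems of groups into
structures is a method of Shelah, see \cite{sv}, and cosets of Boolean
groups are used in a similar way in \cite{hart}. The proof of
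Lemma~\ref{forall} adapts an argument in Section~2 of \cite{msv}, and
Lemma~\ref{basic} is from \cite{msv}. The link between games and closed
forcing goes back to the potential isomorphisms of \cite{ns}. The
ultrapower in Proposition~\ref{wc} follows Silver's argument for the
tree property, see \cite{mit}. Iterated club shooting after a L\'evy
collapse, with distributivity proved by a master condition, is
Magidor's method \cite{mag}, on which \cite{hsv} also relies. For a
recent related equiconsistency, concerning games with regressive
functions, see \cite{jz}. The results of \cite{hsv} on models of
cardinality $\aleph_3$ are independent of Theorem~\ref{main} and are not
treated here.

\medskip
{\bf Notation:} Unexplained notation and the basic facts on forcing and
$L$ are as in \cite{jech}. We write $[X]^{<\omega}$ for the set of
finite subsets of $X$, and ``cub'' for ``closed unbounded''. The
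$\sigma$-closed collapse of $\kappa$ to $\omega_1$ is
$\Col(\omega_1,\kappa)$. A cardinal is {\em weakly compact} if it is
inaccessible and has the tree property.

\section{Obtaining weak compactness from determinacy}

The aim of this section is the lower bound in Theorem~\ref{main}
(Proposition~\ref{wc}). We first show that determinacy produces threads
through inverse systems.

\begin{definition}\rm
An {\em inverse system} consists of a partial order $D$ in which every
countable set has an upper bound, sets $T_a$ for $a\in D$, and
commuting restriction maps $t\mapsto t\res a$ from $T_b$ to $T_a$ for
$a\le b$ (the identity if $a=b$). A {\em thread over} $D'\subseteq D$
is a choice of $t_a\in T_a$, $a\in D'$, such that $t_b\res a=t_a$
whenever $a\le b$ are in $D'$. The system is {\em suitable} if
$|D|=\aleph_2$, each $T_a$ has cardinality at most $\aleph_1$, and
there is a thread over every $D'\subseteq D$ of cardinality at most
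$\aleph_1$.
\end{definition}

Fix a suitable system. Regard $[T_a]^{<\omega}$, with symmetric
difference as addition, as the vector space with basis $T_a$ over the
two-element field. Extend the restriction maps linearly. Thus $x\res a$
is the set of elements of $T_a$ with an odd number of preimages in $x$,
and $|x\res a|$ has the same parity as $|x|$. Let
\begin{align*}
A&=\{(a,x): a\in D,\ x\in[T_a]^{<\omega},\ |x|\mbox{ is even}\},\\
B&=\{(a,x): a\in D,\ x\in[T_a]^{<\omega},\ |x|\mbox{ is odd}\}.
\end{align*}
We call $a$ the {\em level} of $(a,x)$. Fix any well-ordering $<^*$ of
$D$, and give both sets the relations
\begin{align*}
(a,x)\mathrel{R}(b,y)&\iff a\le b\mbox{ and }y\res a=x,\\
(a,x)\mathrel{S}(b,y)&\iff a<^*b.
\end{align*}
The resulting structures $\ma$ and $\mb$ have cardinality $\aleph_2$.
If $(t_a)_{a\in D'}$ is a thread, then by linearity
\begin{equation}\label{shift}
(a,x)\longleftrightarrow(a,x+\{t_a\})
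\end{equation}
is an isomorphism between the parts of $\ma$ and $\mb$ with levels in
$D'$.

\begin{lemma}\label{forall}
$\forall$ has no winning strategy in $\EFG(\ma,\mb)$.
\end{lemma}

\proof Let $\rho$ be a strategy of $\forall$. Take an $\in$-chain
$(M_i)_{i<\omega_1}$ of countable elementary submodels of a large
$H(\theta)$, containing $\rho$ and the system, and let $M$ be its
union. Then $\omega_1\subseteq M$, so $T_b\subseteq M$ for all
$b\in D\cap M$. Every countable subset of $D\cap M$ has an upper bound
in $D\cap M$, since it is included in one of the countable sets
$D\cap M_i\in M$.

Choose a thread $(t_a)$ over $D\cap M$, and let $\exists$ answer $\rho$
according to (\ref{shift}). This wins, provided that all moves of
$\forall$ have levels in $M$. Suppose this is so before round
$i<\omega_1$, and let $b\in D\cap M$ bound the levels used so far. For
each of these levels $a$ we have $t_a=t_b\res a$. So the position
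before round $i$ is definable from $\rho$, $i$, $b$, $t_b$ and the
system. These all belong to $M$, and therefore so does the next move of
$\forall$. \qed

\begin{lemma}\label{exists}
If $\exists$ has a winning strategy in $\EFG(\ma,\mb)$, then there is a
thread over $D$ in the extension by $\Col(\omega_1,\omega_2)$.
\end{lemma}

\proof Work in the extension. It has no new countable sequences of
ground model sets. Hence the strategy still wins, and countable subsets
of $D$ are still bounded. Letting $\forall$ enumerate $A\cup B$, we get
an isomorphism $f:\ma\to\mb$. It preserves levels, because it preserves
$S$ and well-orders are rigid. Write $f(a,\emptyset)=(a,s_a)$. Then
$|s_a|$ is odd, and since $f$ preserves $R$, we have $s_b\res a=s_a$
for $a\le b$.

In particular $|s_a|\le|s_b|$ for $a\le b$. As countable subsets of $D$
are bounded, $|s_a|$ attains a maximum, say at $a_0$. So restriction
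maps $s_c$ bijectively onto $s_b$ whenever $a_0\le b\le c$. Pick
$t\in s_{a_0}$, and for $b\ge a_0$ let $t_b$ be the unique element of
$s_b$ that restricts to $t$. These elements and their restrictions form
a thread over $D$. \qed

\begin{proposition}\label{wc}
Assume CH. If $\EFG(\ma,\mb)$ is determined for all $\ma$ and $\mb$ of
cardinality $\aleph_2$ with two binary relations, then $\omega_2$ is
weakly compact in $L$.
\end{proposition}

\proof Let $\kappa=\omega_2$. Choose $\gamma$ with
$\kappa<\gamma<\kappa^+$ and $L_\gamma\prec L_{\kappa^+}$. Let $\F$ be
the set of functions $\kappa\to\kappa$ in $L_\gamma$ with bounded
range, and let $D$ be the set of countable subsets of $\F$, ordered by
inclusion. By CH, $|D|=\aleph_2$. For $a\in D$ and $\beta<\kappa$ put
$v_a(\beta)=(F(\beta))_{F\in a}$, and let
\[T_a=\{t: t=v_a(\beta)\mbox{ for unboundedly many }\beta<\kappa\},\]
with the usual restriction of functions. By CH, $v_a$ takes at most
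$\aleph_1^{\aleph_0}=\aleph_1$ values. Hence $|T_a|\le\aleph_1$, and
$v_a(\beta)\in T_a$ for all large enough $\beta$. So if
$|D'|\le\aleph_1$, then $(v_a(\beta))_{a\in D'}$ is a thread for all
large enough $\beta$. Thus the system is suitable.

By determinacy and Lemmas~\ref{forall} and~\ref{exists}, there is a
thread over $D$ in a $\sigma$-closed extension, where we now work. The
union of the thread is a function $t:\F\to\kappa$ with this property:
\begin{description}
\item[$(*)$] For every countable $a\subseteq\F$ there are unboundedly
many $\beta<\kappa$ such that $F(\beta)=t(F)$ for all $F\in a$.
\end{description}
Let $U$ consist of the sets $X\subseteq\kappa$ in $L_\gamma$ whose
characteristic function $\chi_X$ satisfies $t(\chi_X)=1$. By $(*)$,
$U$ is an ultrafilter on ${\cal P}(\kappa)\cap L_\gamma$, and any
countably many of its members have unbounded intersection. Moreover,
each $F\in\F$ is constant on a set in $U$: apply $(*)$ to
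$\{F,\chi_X\}$, where $X=F^{-1}\{t(F)\}$.

Form the ultrapower of $L_\gamma$ by $U$, using the functions in
$L_\gamma$. It is well-founded, since countable intersections from $U$
are non-empty. So we get an elementary embedding
$j:L_\gamma\to L_\delta$ for some $\delta$. As bounded functions are
constant modulo $U$, $j$ fixes every ordinal below $\kappa$. The
identity function represents an ordinal in $[\kappa,j(\kappa))$, so
$j(\kappa)>\kappa$.

If $\kappa=(\lambda^+)^L$, then by elementarity every ordinal below
$j(\kappa)$ has cardinality at most $\lambda$ in $L_\delta$. This is
false for $\kappa$. Hence $\kappa$ is a regular limit cardinal of $L$,
and so it is inaccessible in $L$. If $L$ has a $\kappa$-Aronszajn tree,
then there is such a tree $T\in L_\gamma$ with universe $\kappa$. Its
levels are fixed by $j$, so the predecessors of a node on level
$\kappa$ of $j(T)$ form a cofinal branch of $T$. This branch is in $L$,
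a contradiction. \qed

\section{Obtaining determinacy from weak compactness}

We turn to the upper bound (Corollary~\ref{con}). In order to treat all
vocabularies at once, we keep from a pair of structures only its set of
finite partial isomorphisms.

Let $\kappa$ be an ordinal and $E\subseteq[\kappa\times\kappa]^{<\omega}$.
The game $\Gamma(E)$ is played like $\EFG$ on two copies of $\kappa$,
and $\exists$ wins if all finite subsets of the resulting relation
$\pi$ are in $E$. If $\ma$ and $\mb$ have cardinality at most $\kappa$,
enumerate both by $\kappa$, with repetitions if necessary, and let $E$
consist of the finite sets of pairs of indices that describe partial
isomorphisms. Then $\Gamma(E)$ is equivalent to $\EFG(\ma,\mb)$.

An {\em $E$-matching of} $\beta\le\kappa$ is a relation with domain and
range $\beta$, all of whose finite subsets are in $E$. This notion
depends only on $E\res\beta=E\cap[\beta\times\beta]^{<\omega}$. We
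include the proofs of two observations from \cite{msv}.

\begin{lemma}\label{basic}
\begin{description}
\item[(i)] If $\kappa$ has an $E$-matching in some $\sigma$-closed
forcing extension, then $\exists$ has a winning strategy in $\Gamma(E)$.
\item[(ii)] Suppose $\kappa=\omega_2$, $C\subseteq\kappa$ is cub, and no
$\beta\in C$ of cofinality $\omega_1$ has an $E$-matching. Then
$\forall$ has a winning strategy in $\Gamma(E)$.
\end{description}
\end{lemma}

\proof (i) Fix a condition forcing that $\dot\pi$ is an $E$-matching of
$\kappa$. Player $\exists$ builds a decreasing sequence of conditions
below it. In each round he extends all earlier conditions to one that
forces some particular ordinal to be a $\dot\pi$-partner of the move of
$\forall$, and he plays that ordinal. Any finite set of played pairs is
forced into $\dot\pi$ by one condition, so it is in $E$.

(ii) In round $i$, player $\forall$ chooses $c_i\in C$ above all earlier
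$c_k$ and all ordinals played so far. Using a pairing function on
$\omega_1$, he makes sure that each element of each $c_i$ is eventually
played in both copies. At the end, $\pi$ has domain and range
$\beta=\sup_i c_i$. As $\beta$ is in $C$ and has cofinality $\omega_1$,
$\pi$ is not an $E$-matching, and $\forall$ has won. \qed

Besides basic forcing we use two standard facts, both found in
\cite{cum}.
\begin{description}
\item[(F1)] Let $\kappa$ be weakly compact, and let $M$ be a transitive
model of ZFC without Power Set, with $|M|=\kappa\in M$ and
$M^{<\kappa}\subseteq M$. Then there is an elementary $j:M\to N$ with
critical point $\kappa$, where $N$ is transitive and
$N^{<\kappa}\subseteq N$.
\item[(F2)] Let $h:\RR\to\PP$ be a {\em projection}: $h$ preserves the
order and the largest element, and whenever $p\le h(r)$ there is
$r'\le r$ with $h(r')\le p$. If $K$ is $\RR$-generic over a model $W$,
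then $h[K]$ generates a $\PP$-generic filter $H$ over $W$, and $K$ is
generic over $W[H]$ for $\{r\in\RR:h(r)\in H\}$.
\end{description}

From now on $\kappa$ is weakly compact in $V$. Passing to $L$, we assume
GCH. Let $\QQ$ be the L\'evy collapse of $\kappa$ to $\omega_2$, taken
as the countable support product of the trees $\nu^{<\omega_1}$,
$0<\nu<\kappa$. Let $G$ be $\QQ$-generic and $W=V[G]$. In $W$ we have
CH, $\kappa=\omega_2=\kappa^{\aleph_1}$ and $2^\kappa=\kappa^+$.

\begin{definition}\label{forcing}\rm
Working in $W$, we define by recursion forcing notions $\PP_\alpha$,
$\alpha\le\kappa^+$, and nice $\PP_\xi$-names $\dot E_\xi$,
$\xi<\kappa^+$, for subsets of $[\kappa\times\kappa]^{<\omega}$. A
condition in $\PP_\alpha$ is a function $p$ such that
$\dom(p)\subseteq\alpha$, $|\dom(p)|\le\aleph_1$, and for all
$\xi\in\dom(p)$:
\begin{description}
\item[(a)] $p\res\xi\in\PP_\xi$, and $p(\xi)$ is a closed bounded subset
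of $\kappa$.
\item[(b)] For each $\beta\in p(\xi)$ of cofinality $\omega_1$ there is
a set $e$ such that $p\res\xi\Vdash\dot E_\xi\res\beta=\check e$ and
$\beta$ has no $e$-matching.
\end{description}
We let $q\le p$ if $\dom(q)\supseteq\dom(p)$ and $q(\xi)$ end-extends
$p(\xi)$ for all $\xi\in\dom(p)$.

At stage $\xi$ a bookkeeping function supplies a $\PP_\xi$-name
$\dot X_\xi$ for a subset of $[\kappa\times\kappa]^{<\omega}$. We let
$\dot E_\xi$ name $\dot X_\xi$ if $\exists$ has no winning strategy in
$\Gamma(\dot X_\xi)$ in the $\PP_\xi$-extension, and the empty set
otherwise.
\end{definition}

Since $\exists$ always loses $\Gamma(\emptyset)$, in either case
\begin{equation}\label{lose}
\Vdash_{\PP_\xi}\mbox{``$\exists$ has no winning strategy in
$\Gamma(\dot E_\xi)$''.}
\end{equation}
Clause (b) persists when $p\res\xi$ is strengthened, and it concerns
only ordinals of cofinality $\omega_1$. So each of the functions formed
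in (P1)--(P4) below is a condition, by induction on its coordinates.
\begin{description}
\item[(P1)] If $\xi\le\alpha$, $p\in\PP_\alpha$ and $p'\le p\res\xi$ in
$\PP_\xi$, then $p'\cup p\res[\xi,\alpha)\in\PP_\alpha$. Thus $\PP_\xi$
is a complete suborder of $\PP_\alpha$.
\item[(P2)] Every countable decreasing sequence has an infimum: take the
closure of the union at each coordinate. A point added by the closure
has cofinality $\omega$. These infima commute with restriction.
\item[(P3)] Any coordinate can be extended by an arbitrarily large
successor ordinal. So if $H$ is $\PP_\alpha$-generic and $\xi<\alpha$,
then $C_\xi=\bigcup\{p(\xi):p\in H,\ \xi\in\dom(p)\}$ is cub in
$\kappa$.
\item[(P4)] The union of two conditions that agree on their common
domain is a condition. As $\kappa^{\aleph_1}=\kappa$, the
$\Delta$-system lemma shows that $\PP_{\kappa^+}$ has the
$\kappa^+$-chain condition.
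\end{description}
Also $|\PP_\alpha|\le\kappa$ for $\alpha<\kappa^+$. Since
$2^\kappa=\kappa^+$, we can arrange the bookkeeping so that for each
$\alpha<\kappa^+$, every nice $\PP_\alpha$-name for a subset of
$[\kappa\times\kappa]^{<\omega}$ is $\dot X_\xi$ for some
$\xi\ge\alpha$.

\begin{lemma}\label{dist}
For $\alpha<\kappa^+$, forcing with $\PP_\alpha$ over $W$ adds no
$\omega_1$-sequence of ordinals.
\end{lemma}

\proof Let $p\in\PP_\alpha$, and let $(O_i)_{i<\omega_1}\in W$ be dense
open subsets of $\PP_\alpha$. We must find a condition below $p$ in
$\bigcap_iO_i$. Fix in $W$ an enumeration $(p_\nu)_{\nu<\kappa}$ of
$\PP_\alpha$.

\medskip\noindent{\em The embedding.}
In $V$, take a transitive $M\prec H(\kappa^+)$ of cardinality $\kappa$
with $M^{<\kappa}\subseteq M$ and $\kappa,\alpha\in M$, which contains
$\QQ$-names for these objects and for
$(\PP_\xi,\dot E_\xi)_{\xi\le\alpha}$. Then
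$M[G]\prec H(\kappa^+)^W$, so the description of the conditions in
Definition~\ref{forcing} holds in $M[G]$. Let $j:M\to N$ be as in (F1).
We have $M\subseteq N$, because each element of $M$ is coded by some
$X\subseteq\kappa$ in $M$, and $X=j(X)\cap\kappa$. Also
$j\res\alpha\in N$, because $j(g(\nu))=j(g)(\nu)$ for a surjection
$g:\kappa\to\alpha+1$ in $M$.

Now $j(\QQ)=\QQ\times\RR$, where $\RR$ is the countable support product
of the trees $\nu^{<\omega_1}$, $\kappa\le\nu<j(\kappa)$. Let $K$ be
$\RR$-generic over $W$, and let $N^*=N[G][K]\subseteq W[K]$. As $j$ is
the identity on $\QQ$, it extends to an elementary embedding
$j:M[G]\to N^*$.

\medskip\noindent{\em A generic filter in $N^*$.}
In $W$, define $h:\kappa^{<\omega_1}\to\PP_\alpha$ by recursion. Let
$h(\emptyset)=p$, take infima at limit lengths, and let
\[h(s^\frown\nu)=\left\{\begin{array}{ll}
p_\nu,&\mbox{if }p_\nu\le h(s),\\ h(s),&\mbox{otherwise.}
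\end{array}\right.\]
For $\xi\le\alpha$ and $r\in\RR$ put $h_\xi(r)=h(r(\kappa))\res\xi$.
This is a projection from $\RR$ to the part of $\PP_\xi$ below
$p\res\xi$. Indeed, given $p'\le h_\xi(r)$, append to $r(\kappa)$ an
index of $p'\cup h(r(\kappa))\res[\xi,\alpha)$. The resulting $r'\le r$
has $h_\xi(r')=p'$. By (F2), $h_\xi[K]$ generates a $\PP_\xi$-generic
filter $H_\xi$ over $W$. Put $H=H_\alpha$. Then $p\in H$ and
$H_\xi=H\cap\PP_\xi$. Moreover $H\in N^*$, since $h\in M[G]\subseteq N^*$.

By (F2) again, $W[K]$ is a generic extension of $W[H_\xi]$ by
$\{r\in\RR:h_\xi(r)\in H_\xi\}$. This forcing is $\sigma$-closed in
$W[H_\xi]$. For a decreasing sequence $(r_n)_{n<\omega}$ in it belongs
to $W$ by (P2), and its coordinatewise union $r$ satisfies
$h_\xi(r)=\inf_nh_\xi(r_n)$, which is in $H_\xi$ by genericity. Let
$E_\xi$ be the value of $\dot E_\xi$ under $H_\xi$. Applying
(\ref{lose}) and Lemma~\ref{basic}(i) in $W[H_\xi]$, we conclude:
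\begin{equation}\label{nomatch}
\mbox{for $\xi<\alpha$, there is no $E_\xi$-matching of $\kappa$ in
$W[K]$.}
\end{equation}

\medskip\noindent{\em The master condition.}
Let $C_\xi$ be obtained from $H$ as in (P3). Define a function $q$ on
$j[\alpha]$ by
\[q(j(\xi))=C_\xi\cup\{\kappa\}.\]
Then $q\in N^*$, its domain has cardinality at most $\aleph_1$ in
$N^*$, and its values are closed bounded subsets of $j(\kappa)$. If
$u\in H$, then $j(u)$ has domain $j[\dom(u)]$ and
$j(u)(j(\xi))=u(\xi)$, because $\kappa$ is the critical point. So $q$
end-extends $j(u)$ at every coordinate.

We show that $q\in j(\PP_\alpha)$ by checking (a) and (b) in $N^*$ at
the coordinate $j(\xi)$, by induction on $\xi<\alpha$. The induction
hypothesis gives $q\res j(\xi)\in j(\PP_\xi)$, and hence (a). For (b),
let $\beta\in q(j(\xi))$ have cofinality $\omega_1$. If $\beta<\kappa$,
then $\beta\in j(u)(j(\xi))$ for some $u\in H$, and $q$ inherits the
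requirement from the condition $j(u)$. Suppose $\beta=\kappa$. For each
finite $s\subseteq\kappa\times\kappa$, some $u\in H_\xi$ decides
whether $s\in\dot E_\xi$. As $j(s)=s$, the condition $j(u)$ decides
$s\in j(\dot E_\xi)$ in the same way. Therefore
\[q\res j(\xi)\Vdash j(\dot E_\xi)\res\kappa=\check E_\xi,\]
and (b) follows from (\ref{nomatch}).

Thus $q$ is a condition below $j(u)$ for every $u\in H$. Since $H$
contains $p$ and meets every $O_i$, we have $q\le j(p)$ and
$q\in\bigcap_{i<\omega_1}j(O_i)=j(\bigcap_{i<\omega_1}O_i)$. By
elementarity, some condition below $p$ lies in $\bigcap_iO_i$. \qed

\begin{theorem}\label{det}
Let $H$ be $\PP_{\kappa^+}$-generic over $W$. In $W[H]$, CH holds,
$\kappa=\omega_2$, and $\Gamma(E)$ is determined for every
$E\subseteq[\kappa\times\kappa]^{<\omega}$.
\end{theorem}

\proof Write $H_\xi=H\cap\PP_\xi$. By (P4) and Lemma~\ref{dist}, $W$ and
$W[H]$ have the same $\omega_1$-sequences of ordinals. So CH and
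$\kappa=\omega_2$ remain true. By (P4) and the bookkeeping, a given $E$
is the value of some $\dot X_\xi$ under $H_\xi$.

If $\exists$ has a winning strategy in $\Gamma(E)$ in $W[H_\xi]$, it
still wins in $W[H]$, as there are no new plays. Otherwise $E$ is the
value of $\dot E_\xi$. By (b), no $\beta$ of cofinality $\omega_1$ in
the cub set $C_\xi$ has an $E$-matching in $W$. Such a matching would
have cardinality $\aleph_1$, so there is none in $W[H]$ either. By
Lemma~\ref{basic}(ii), $\forall$ has a winning strategy. \qed

\begin{corollary}\label{con}
If a weakly compact cardinal is consistent, then it is consistent that
CH holds and $\EFG(\ma,\mb)$ is determined for all $\ma$ and $\mb$ of
cardinality at most $\aleph_2$, in vocabularies of any size.
\end{corollary}

Proposition~\ref{wc} and Corollary~\ref{con} together prove
Theorem~\ref{main}.

\section{Non-determinacy without CH}\label{noch}

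It remains to prove Theorem~\ref{second}. Here we quote a theorem of
Silver (see \cite{mit}): if there is no $\omega_2$-Aronszajn tree, then
$\omega_2$ is weakly compact in $L$.

Assume the determinacy hypothesis of Theorem~\ref{second}. By
Proposition~\ref{wc} we may suppose that $2^{\aleph_0}\ge\aleph_2$, and
it is enough to derive a contradiction from an $\omega_2$-Aronszajn
tree $T$. The levels of $T$ form an inverse system over $D=\omega_2$.
It is suitable, since any $\aleph_1$ levels are threaded by the
predecessors of a higher node. By Lemmas~\ref{forall}
and~\ref{exists}, there is a $\Col(\omega_1,\omega_2)$-name $\dot b$
for a cofinal branch of $T$.

We finish with the usual splitting argument, also due to Silver. As $T$
has no cofinal branch in $V$, every condition has two extensions that
force different nodes of one level into $\dot b$. Splitting repeatedly,
we get a binary tree of conditions $(p_s)_{s\in2^{<\omega}}$. Let
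$\alpha<\omega_2$ be above the countably many levels used. For each
$x\in2^\omega$, take a lower bound of $(p_{x\res n})_{n<\omega}$ that
decides the node of $\dot b$ on level $\alpha$. Distinct $x$ give
distinct nodes. So this level has at least $2^{\aleph_0}\ge\aleph_2$
elements, a contradiction. \qed

\end{document}
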